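\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Moment Matrix Extension\\ Decomposes Generic Order-Four Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Lindberg, and Kileel proved that for generic tensors in $S^4\bbC^{n+1}$ of rank at most $2n+1$ (at most $4$ when $n=2$), the moment matrix extension algorithm reduces to a linear system with a unique solution. We give a short, self-contained proof of their theorem. We first show that the system has a unique solution exactly when certain quadratic forms, attached to the points of the decomposition, generate all forms of degree five. We then verify this condition on a set of $0/1$ points by the pigeonhole principle. The proof needs no computation of minors, no induction, and no separate treatment of small $n$. It also extends the theorem to all ranks up to $n+1+\lfloor 3n^2/8\rfloor$.
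\end{abstract}

\section{Introduction}

A symmetric tensor $\phi\in S^4\bbC^{n+1}$ is a four-way array whose entries do not depend on the order of their indices. Its \textit{rank} is the least $r$ for which it has a \textit{canonical polyadic}, or \textit{Waring}, decomposition
\begin{equation}\label{eq:waring}
\phi=\sum_{\ell=1}^r \zeta_\ell^{\otimes 4},\qquad \zeta_\ell\in\bbC^{n+1}.
\end{equation}
The tensor is \textit{identifiable} if the summands of a shortest decomposition are unique up to order.

For generic tensors of rank $r\leq n+1$, simultaneous diagonalization finds the summands \cite{LRA}. At larger ranks, the moment matrix extension algorithm of Brachat, Comon, Mourrain, and Tsigaridas \cite{BCMT} first solves a polynomial system for some higher-order moments of the decomposition, and then diagonalizes. Shi, Lindberg, and Kileel \cite{SLK} singled out a linear subsystem $\A Y=\mathbf{b}$. They call $(n,r)$ an \textit{efficient format} if $\A$ generically has full column rank, and their main theorem on generic tensors is the following.

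\begin{theorem*}[{\cite[Theorem 4.17]{SLK}}]
The format $(n,r)$ is efficient if $n=2$ and $r\leq 4$, or if $n\geq 3$ and $r\leq 2n+1$. For these formats, moment matrix extension decomposes generic tensors efficiently, and full column rank of $\A$ is an effective criterion for specific identifiability.
\end{theorem*}

\subsection{Our contributions}
We reprove this theorem, with all of its conclusions, from two lemmas.
\begin{enumerate}
\item A vector in $\ker\A$ is the same thing as a linear functional on quintics that vanishes on the multiples of a space $Q$ of quadratic forms (Lemma \ref{lem:kernel}). The reason is that the equations of $\A$ supply the one transposition needed to make a certain $5$-linear form symmetric.
\item For a suitable set of $0/1$ points, $Q$ contains $x_ix_j$ whenever $i\equiv j\pmod 4$ (Lemma \ref{lem:points}). Every quintic monomial has such a factor, so the functional is zero.
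\end{enumerate}
The argument works unchanged for every $r\leq n+1+\floor{3n^2/8}$ (Theorem \ref{thm:main}). A quadratic range for this algorithm was obtained in \cite{SLK} only under a conjecture. That conjecture predicts a larger constant than $3/8$, and we do not prove it.

\subsection{Related work}
The closest work is \cite{SLK}, which contains the only earlier proof we know. That proof reduces $\A$ to a smaller matrix, evaluates a maximal minor case by case on an explicit family of rank $2n+1$, handles $n=2,3$ by separate calculations, and reaches the other ranks by induction (Lemmas 4.12--4.16 there, and Appendix A). We keep its definitions and its plan of testing a single configuration of points, but use none of its lemmas. The fixed monomial basis in that proof is one source of calculation. Lemma \ref{lem:kernel} shows that the corank of $\A$ does not depend on the basis, which frees us to choose a configuration where the answer is visible.

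The ingredients of our proof have classical precedents. The symmetry argument is a one-degree analogue of the passage from commuting multiplication operators to normal forms and flat extensions \cite{Mourrain,LM}. Realizing a monomial ideal by lattice points goes back to Hartshorne \cite{Hartshorne}, and Geramita, Gregory, and Roberts \cite{GGR} used it to study the generators of ideals of general points. Our points come from the four-part Tur\'an graph \cite{Turan}, through the standard correspondence between cliques and the monomials outside a quadratic monomial ideal; see, e.g., \cite{LiLiu}. The two-part counterpart of our bound, $n+1+\floor{n^2/4}$, appears in the work of Conca, Trung, and Valla on the Koszul property of general points \cite{CTV}.

Gesmundo, Kayser, and Telen \cite{GKT} relate the cost of normal form methods for tensor decomposition to the Hilbert function of a \textit{chopped ideal}, such as the ideal generated by the quadrics through a set of points. Our condition on $Q$ concerns the restriction of that ideal to the hyperplane at infinity. A different algorithm, which finds rank-one elements of a subspace, is analyzed in \cite{JLV,DWW}. As reported in \cite{SLK}, for symmetric tensors of order four these works give the leading coefficient $1/6$ and conjecture $1/\sqrt6$, respectively.

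\subsection{Paper outline}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:mm} recalls the extension algorithm and writes out its linear equations. Section \ref{sec:four} proves the two lemmas, deduces recovery and uniqueness from full column rank, and assembles the theorem. Section \ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}
Let $R_k$ be the space of forms of degree $k$ in $x_1,\dots,x_n$. A product of subspaces means the span of the products of their elements.

\subsubsection*{Dehomogenization}
Generically the vectors in \eqref{eq:waring} have nonzero $0$th coordinates, so that
\begin{equation}\label{eq:affine}
\phi=\sum_{\ell=1}^r\lambda_\ell\,(1,\z_\ell)^{\otimes 4},\qquad \z_\ell\in\bbC^n,\quad \lambda_\ell\neq 0.
\end{equation}
The entries of $\phi$ are then the moments $\phi_\gamma=\sum_\ell\lambda_\ell\z_\ell^\gamma$ with $|\gamma|\leq 4$. Write $\Z=(\z_1,\dots,\z_r)$ and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$. \textit{Generic} means that $(\Z,\lambda)$ lies in a nonempty Zariski open set. For a list $S$ of polynomials, $\Z_S$ is the $r\times|S|$ matrix of their values at the points.

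We assume $r\geq n+1$ until the proof of Theorem \ref{thm:main}, where the smaller ranks are treated as well.

\begin{definition}
A set of $r$ monomials $B=\{1,x_1,\dots,x_n\}\cup B_2$, with $B_2\subset R_2$, is \textit{valid} for $\Z$ if $\Z_B$ is invertible.
\end{definition}

\begin{definition}
Let $Q=Q(\Z)$ be the space of those $q\in R_2$ that agree on $\Z$ with a polynomial of degree at most one.
\end{definition}

Let $B$ be valid and put $W=\operatorname{span}B_2$. Each $f\in R_2$ agrees on $\Z$ with a unique polynomial $Nf\in\operatorname{span}B$. Let $\pi(f)$ be the quadratic part of $Nf$. By uniqueness, $\pi(f)=f$ for $f\in W$, and $\pi(f)=0$ exactly when $f\in Q$. Thus
\begin{equation}\label{eq:projection}
\pi:R_2\to W\quad\text{is the projection with kernel } Q.
\end{equation}
Note that $\pi$ depends on $B$, whereas $Q$ does not.

\subsubsection*{Model of computation}
As in \cite{SLK}, an algorithm is \textit{efficient} if it uses polynomially many exact linear algebra operations, eigendecompositions included, on matrices of polynomial size. A sufficient condition for identifiability is \textit{effective} at rank $r$ if it holds on a dense subset of the tensors of rank $r$ \cite{COV}.

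\section{Moment matrix extension}\label{sec:mm}

\subsection{Key constructions}
Put $L(x^\gamma)=\phi_\gamma$ for $|\gamma|\leq 4$. For $|\gamma|>4$, let $L(x^\gamma)=y_\gamma$ be an unknown, called a \textit{moment variable}, and extend $L$ linearly. The \textit{Hankel matrix} on lists $S,S'$ of polynomials is $\cH_{S,S'}=(L(fg))_{f\in S,\,g\in S'}$. When all these products have degree at most four,
\begin{equation}\label{eq:factor}
\cH_{S,S'}=\Z_S^\top\Lambda\Z_{S'}.
\end{equation}
In particular $\cH_{B,B}$ is known, and it is invertible exactly when $B$ is valid.

Fix a valid $B$. The algorithm needs the \textit{multiplication matrices}
\[
\mathbf{M}_j=\cH_{B,x_jB}\,\cH_{B,B}^{-1},\qquad j=1,\dots,n.
\]
The moment variables in them are indexed by the set of quintic monomials
\[
Y=\{mm'x_j\mid m,m'\in B_2,\ 1\leq j\leq n\}.
\]
To find these variables, the algorithm imposes the \textit{determinantal relations}
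\begin{equation}\label{eq:det}
\det\cH_{B\cup\{mx_i\},\,B\cup\{m'x_j\}}=\det\cH_{B\cup\{mx_j\},\,B\cup\{m'x_i\}},\qquad m,m'\in B,\quad i\neq j.
\end{equation}
Here the extra row and column are appended last, even if they repeat an earlier one. The true moments of any decomposition \eqref{eq:affine} satisfy \eqref{eq:det}, because they make both matrices of rank at most $r$.

\subsection{Linear equations}
The system $\A Y=\mathbf b$ consists of the relations \eqref{eq:det} with $m\in B_2$ and $m'=x_k$. (In \cite{SLK}, zero and repeated rows are dropped and the others are rescaled by a nonzero constant. This does not change $\ker\A$.)

For a quadratic monomial $f$, \eqref{eq:factor} shows that $\cH_{B,B}^{-1}\cH_{B,f}=\Z_B^{-1}\Z_f$ is the coefficient vector of $Nf$. The Schur complement formula therefore gives
\[
\det\cH_{B\cup\{g\},\,B\cup\{f\}}=\det(\cH_{B,B})\cdot\big(L(gf)-L(g\,Nf)\big)
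\]
for every monomial $g$. Substitute this in \eqref{eq:det}, divide by $\det\cH_{B,B}$, and cancel the common term $L(mx_ix_jx_k)$. The system becomes
\begin{equation}\label{eq:linear}
L\big(m\,x_i\,N(x_jx_k)\big)=L\big(m\,x_j\,N(x_ix_k)\big),\qquad m\in B_2,\quad 1\leq i,j,k\leq n,
\end{equation}
and we normalize $\A$ accordingly. Terms of degree at most four contribute only to $\mathbf b$, so the homogeneous system has $\pi$ in place of $N$. Hence $\ker\A$ is the space of linear functionals $y$ on $\operatorname{span}Y=W^2R_1$ such that
\begin{equation}\label{eq:kernel}
y\big(w\,u\,\pi(u'v)\big)=y\big(w\,u'\,\pi(uv)\big)\qquad\text{for all } w\in W,\quad u,u',v\in R_1.
\end{equation}

\begin{definition}[{\cite[Definition 4.10]{SLK}}]
The format $(n,r)$ is \textit{efficient} if $\A$ generically has full column rank when $B$ consists of the first $r$ monomials in the graded lexicographic order.
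\end{definition}

The standing hypotheses in \cite{SLK} amount, for $r\geq n+1$, to \eqref{eq:affine} together with the validity of this $B$.

\section{Order four symmetric tensors}\label{sec:four}

\subsection{The kernel of the linear system}

\begin{lemma}\label{lem:kernel}
For every valid $B$, we have $\ker\A\cong(R_5/QR_3)^*$. In particular, $\A$ has full column rank if and only if $QR_3=R_5$.
\end{lemma}

\begin{proof}
We show that restriction from $R_5$ to $W^2R_1$ is the required isomorphism.

Let $F$ be a functional on $R_5$ that vanishes on $QR_3$. By \eqref{eq:projection}, applying $\pi$ to a quadratic factor of a quintic does not change the value of $F$. Both sides of \eqref{eq:kernel} therefore equal $F(wuu'v)$, so the restriction of $F$ lies in $\ker\A$. Likewise $F(fgu)=F(\pi(f)\pi(g)u)$ for $f,g\in R_2$ and $u\in R_1$, so the restriction determines $F$.

Conversely, let $y\in\ker\A$, and define a $5$-linear form on $R_1$ by
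\[
T(u_1,\dots,u_5)=y\big(\pi(u_1u_2)\,\pi(u_3u_4)\,u_5\big).
\]
Since multiplication is commutative, $T$ is invariant under the permutations $(12)$, $(34)$, and $(13)(24)$. By \eqref{eq:kernel} it is invariant under $(45)$, and hence under $(25)$, the conjugate of $(45)$ by $(13)(24)$. The transpositions $(12),(25),(54),(43)$ generate the symmetric group. So $T$ is symmetric, that is, $T(u_1,\dots,u_5)=F(u_1\cdots u_5)$ for a functional $F$ on $R_5$. By linearity,
\[
F(fgu)=y\big(\pi(f)\,\pi(g)\,u\big)\qquad\text{for } f,g\in R_2,\quad u\in R_1.
\]
Taking $f\in Q$ shows that $F$ vanishes on $QR_3$. Taking $f,g\in W$ shows that $F$ restricts to $y$.
\end{proof}

\subsection{A specialization}

\begin{lemma}\label{lem:points}
If $n+1\leq r\leq n+1+\floor{3n^2/8}$, then there are $r$ points that have a valid monomial set and satisfy $QR_3=R_5$.
\end{lemma}

\begin{proof}
Write $n\equiv t\pmod 4$ with $0\leq t\leq 3$. The number of pairs $\{i,j\}\subset\{1,\dots,n\}$ with $i\not\equiv j\pmod 4$ is $\big(3n^2-t(4-t)\big)/8=\floor{3n^2/8}$. Choose a set $G$ of $r-n-1$ such pairs. Take the points and monomials
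\[
0,\quad \mathbf e_i,\quad \mathbf e_i+\mathbf e_j\ \ (\{i,j\}\in G)
\qquad\text{and}\qquad
1,\quad x_i,\quad x_ix_j\ \ (\{i,j\}\in G).
\]
Listed in this order, they give a triangular matrix $\Z_B$ with ones on the diagonal, so $B$ is valid.

On these points $x_i^2=x_i$, and $x_ix_j=0$ for distinct $i,j$ with $i\equiv j\pmod 4$. Thus $x_ix_j\in Q$ whenever $i\equiv j\pmod 4$, including when $i=j$. Among any five indices two are congruent modulo $4$, so every quintic monomial lies in $QR_3$.
\end{proof}

\begin{example}
For $(n,r)=(3,7)$ the points are the vertices of the unit cube other than $(1,1,1)$. The space $Q$ is spanned by $x_1^2,x_2^2,x_3^2$, and every quintic monomial in three variables is divisible by one of these.
\end{example}

\subsection{Efficient decomposition of generic tensors}
The two lemmas settle the rank of $\A$. What full column rank implies for a specific tensor is the usual diagonalization argument, together with a check that no competing decomposition has a point at infinity.

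\begin{proposition}\label{prop:recover}
Let $\phi$ be given by \eqref{eq:affine}, let $B$ be valid, and suppose that $\A$ has full column rank. Then $\phi$ has rank $r$ and is identifiable. Its decomposition is found efficiently by solving $\A Y=\mathbf b$ and diagonalizing the matrices $\mathbf M_j$.
\end{proposition}

\begin{proof}
Consider any decomposition $\phi=\sum_{\ell=1}^s\zeta_\ell^{\otimes4}$ with $s\leq r$. For a list $S$ of polynomials of degree at most two, homogenize each to degree two using $x_0$, and let $\V_S$ be the matrix of their values at the $\zeta_\ell$. Then $\cH_{B,S}=\V_B^\top\V_S$. Since $\cH_{B,B}$ is invertible, $s=r$ and $\V_B$ is invertible.

We claim that no $\zeta_\ell$ has the form $(0,\mathbf v)$. Each $q\in Q$ is the quadratic part of a polynomial $p$ of degree at most two that vanishes on $\Z$. By \eqref{eq:factor}, $\cH_{B,p}=0$, so $\V_p=0$. If $\zeta_\ell=(0,\mathbf v)$, this gives $q(\mathbf v)=0$. By Lemma \ref{lem:kernel}, all of $R_5=QR_3$ then vanishes at $\mathbf v$. So $\mathbf v=0$ and $\V_B$ has a zero row, a contradiction.

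The decomposition therefore has the form \eqref{eq:affine}, with some points $\Z'$ and weights $\lambda'$. Its true moments solve $\A Y=\mathbf b$, so they are the unique solution. They also satisfy all the other relations \eqref{eq:det}. Substituting this solution gives
\[
\mathbf M_j=(\Z'_B)^\top\operatorname{diag}(\z'_{1,j},\dots,\z'_{r,j})\,(\Z'_B)^{-\top}.
\]
The points $\z'_\ell$ are thus the joint eigenvalues of matrices that depend only on $\phi$ and $B$. The weights are then determined by $(\Z'_B)^\top\lambda'=\cH_{B,1}$. This proves uniqueness.

The points are distinct because $\Z_B$ is invertible, so they can be read off after diagonalizing one random linear combination of the $\mathbf M_j$. The matrix $\A$ has $O(n^5)$ rows and columns, so every step is efficient.
\end{proof}

A valid $B$, when one exists, can itself be found efficiently. Let $S$ list all monomials of degree at most two by increasing degree. Since $\Z_S$ has rank $r$, \eqref{eq:factor} shows that the columns of $\cH_{S,S}$ satisfy the same linear relations as those of $\Z_S$. Selecting independent columns greedily therefore yields a valid set. This selection, followed by the steps in Proposition \ref{prop:recover}, is how Algorithm 4 of \cite{SLK} runs when $\A$ has full column rank.

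\begin{theorem}\label{thm:main}
Let $r\leq n+1+\floor{3n^2/8}$. Then $(n,r)$ is an efficient format. Generic tensors of rank $r$ in $S^4\bbC^{n+1}$ are decomposed efficiently by moment matrix extension, and full column rank of $\A$ is an effective criterion for specific identifiability.

In particular, this holds for $n=2$, $r\leq 4$, and for $n\geq 3$, $r\leq 2n+1$.
\end{theorem}

\begin{proof}
Suppose $r\geq n+1$, and let $\Z^\circ$ and $B^\circ$ be the points and monomials of Lemma \ref{lem:points}. By \eqref{eq:linear}, the entries of the matrix $\A$ built from $B^\circ$ are regular functions of $\Z$ on the open set $\det\Z_{B^\circ}\neq0$, and they do not involve $\lambda$. By Lemma \ref{lem:kernel} this matrix has full column rank at $\Z^\circ$, hence for generic $\Z$. So $Q(\Z)R_3=R_5$ for generic $\Z$. Applying the lemma once more, $\A$ has full column rank for \textit{every} set $B$ that is valid for such a $\Z$.

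The first $r$ monomials are linearly independent functions on $\bbC^n$, so they form a valid set for generic $\Z$. Therefore $(n,r)$ is efficient, and Proposition \ref{prop:recover} applies to generic $(\Z,\lambda)$. These parameters give a dense subset of $(\bbC^{n+1})^r$ in \eqref{eq:waring}, and hence a dense subset of the tensors of rank $r$. So the criterion is effective.

If $r\leq n$, then $B=\{1,x_1,\dots,x_{r-1}\}$, and $\Z_B$ is again generically invertible. There are no moment variables, so $\A$ has no columns and the rank condition is vacuous. The proof of Proposition \ref{prop:recover} still applies. Its second paragraph is now immediate, since $\zeta_\ell=(0,\mathbf v)$ would already give a zero row of $\V_B$.

Finally, $\floor{3n^2/8}$ equals $1$ for $n=2$ and is at least $n$ for $n\geq3$.
\end{proof}

\begin{remark}
The bound is sharp for $n=2,3,4$. Fewer than $n$ quadratic forms in $n$ variables have a common nonzero root, so $QR_3=R_5$ requires $\dim Q=\binom{n+2}{2}-r\geq n$. This gives $r\leq 4,7,11$, respectively, which are the values in Theorem \ref{thm:main}.
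\end{remark}

\section{Discussion and Future Work}\label{sec:discussion}
The rank of the linear system in moment matrix extension is governed by a single number, $\dim R_5/QR_3$. Once this is known, the theorem of \cite{SLK} follows from the pigeonhole principle, and so does a range of ranks quadratic in $n$.

This range is not optimal in general. The computations in \cite{SLK} reach rank $21$ for $n=6$ and rank $143$ for $n=17$, where Theorem \ref{thm:main} gives $20$ and $126$. Conjecture 1 of \cite{SLK}, which also concerns a particular subset of the rows of $\A$, would give a leading coefficient above $0.432$. By Tur\'an's theorem, no other graph $G$ in Lemma \ref{lem:points} can improve on $3/8$, because a clique on five vertices leaves a quintic monomial outside $QR_3$. Going further therefore needs other configurations. By Lemma \ref{lem:kernel}, the task is exactly to decide for which $r$ the space $Q$ of $r$ general points generates all quintics. This is a question of the kind studied in \cite{GKT}.

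\end{document}
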